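# A short proof of the torsion Adams spectral sequence for tori, and the injective dimension of the torsion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a torus $G$ of rank $r$, Greenlees constructed an Adams spectral sequence for rational $G$-spectra based on the Borel homology of geometric fixed points. We give a short proof that needs no explicit injective objects. It consists of a parity lemma, a computation of socles, and the Leray–Hirsch argument. The parity lemma also shows that the torsion model has injective dimension exactly $r+1$ when $r\ge1$. The previous upper bound was $2r$.

## 1. Introduction

Let $G$ be a torus of rank $r$. Greenlees [G] defined an abelian category $\mathcal A=\mathcal A_t(G)$, the *torsion model*, and a homology theory $\Pi=\pi_*^{\mathcal A_t}$ on rational $G$-spectra with values in $\mathcal A$. Both are constructed in Section 2.

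**Theorem A** (Greenlees [G, Proposition 7.2 and Theorem 9.1]). *The category $\mathcal A$ has enough injectives and injective dimension at most $2r$. For all rational $G$-spectra $X$ and $Y$ there is a finite, strongly convergent Adams spectral sequence*
$$E_2^{s,t}=\operatorname{Ext}^{s,t}_{\mathcal A}(\Pi X,\Pi Y)\Longrightarrow [X,Y]^G_{t-s}.$$

### Previous work

The case $r=1$ is in [G99, Chapter 6]. The only proof I know for general $r$ is the one in [G]. It rests on three pieces of work.

1. Right adjoints to the evaluation functors are built using a larger auxiliary category and a coreflection. Products of their values supply enough injectives [G, §5 and §6.1].
2. The components of these injectives are shown to be injective modules [G, Lemma 7.1].
3. Every component of an object, and every structure map, is ind-corepresented by a two-parameter system of objects made from skeleta of universal spaces [G, §8].

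The exact injective dimension is left open in [G, §7.3], where it is placed between $r+1$ and $2r$.

There are related results about other categories. The *standard* model has an Adams spectral sequence [G08] and injective dimension $r$ [G12]. The recent preprint [G26], of which I have seen only an excerpt, studies Cousin complexes in the standard model. An $\infty$-categorical torsion model is constructed in [BGPW]. None of these results is used here.

### What is new

Our proof of Theorem A, in Section 3, omits steps 1 and 2 and replaces step 3 by a smaller computation. The point is that it suffices to detect the *socle* of each component, and desuspended orbits $G/K_+\wedge S^{-V}$ already do this. One application of Leray–Hirsch then shows both that an arbitrary injective is realized by a spectrum and that its components are injective.

We also settle the question of the injective dimension.

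**Theorem B.** *For $r\geq 1$ the injective dimension of $\mathcal A$ is exactly $r+1$. In particular $E_2^{s,*}=0$ for $s>r+1$, and $E_{r+2}=E_\infty$.*

Theorem B is proved in Section 4 and is not needed for Theorem A. No lemma of [G] is assumed. We do not recover the explicit description of injectives by local cohomology in [G, §6], which is not part of Theorem A.

### Borrowed ideas

Lifting injectives by Brown representability is standard; see [G, Lemma 9.2] and [PP, §2]. Our test objects are, up to suspension, the $n=1$ members of the system in [G, §8], and we choose the representation $V$ as Greenlees does. The two-stage count giving $2r$ and the module used for the lower bound in Theorem B are also his. The exact complexes of §3.1 are of Atiyah–Bredon type, and I claim no novelty for such exactness in itself.

## 2. The category and the functor

### 2.1 Conventions and standard facts

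Subgroups are closed, and $K^0$ is the identity component of $K$. Representations are complex and finite-dimensional, and $\dim V$ is the complex dimension. Spectra and (co)homology are rational, and $D$ denotes the functional dual. Modules are homologically graded. We put $\operatorname{Hom}_t(M,M')=\operatorname{Hom}(\Sigma^tM,M')$, and similarly for $[-,-]_t$ and $\operatorname{Ext}^{s,t}$.

Let $R_K=H^*(B(G/K))$. This polynomial ring is generated by the Euler classes $e(\alpha)$, of degree $-2$, of the characters of $G/K$. Let $\mathfrak m_K$ be its augmentation ideal. A module is *torsion* if each element is killed by a power of $\mathfrak m_K$. Its *socle* is the submodule killed by $\mathfrak m_K$. A nonzero torsion module has nonzero socle.

We use the following standard facts; see [LMS] for the first two and [N] for the third.

**(F1) Geometric fixed points.** The functors $\Phi^K$ from $G$-spectra to $G/K$-spectra preserve cofibre sequences, sums and smash products. A $G$-spectrum is contractible if all its geometric fixed points are nonequivariantly contractible. Put
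$$\tilde E_K=\operatorname*{colim}_{V^K=0}S^V .$$
Such colimits are taken along an increasing sequence that eventually contains a copy of each $V$ with $V^K=0$. The $H$-fixed points of $\tilde E_K$ are $S^0$ if $H\supseteq K$, and are contractible otherwise.

We say that $X$ *lies over* $K$ if $X\simeq\tilde E_K\wedge X$. Smashing with $\tilde E_K$ is localization onto these spectra. The functor $\Phi^K$ identifies them with $G/K$-spectra, with inverse $Y\mapsto\tilde E_K\wedge\inf Y$, where $\inf$ is inflation.

**(F2) Borel theories.** For a torus $Q$ and a $Q$-spectrum $Z$, the Borel homology $H^Q_*(Z)=H_*(Z_{hQ})$ is a torsion $H^*(BQ)$-module, and
$$\pi^Q_*(EQ_+\wedge Z)=\Sigma^{\dim Q}H_*^Q(Z).$$
The ring spectrum $DEQ_+$ represents Borel cohomology. Both $H^Q_*(-)$ and $\pi_*^Q(DEQ_+\wedge-)$ have natural Thom isomorphisms, under which $S^0\to S^\alpha$ induces multiplication by $e(\alpha)$. Also $D(Q/H_+)\simeq\Sigma^{-\dim Q/H}Q/H_+$.

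**(F3) Brown representability.** A cohomological functor on rational $G$-spectra that takes sums to products is representable.

### 2.2 The torsion model

We index by individual subgroups, as in [G, §3.4]. The appendix checks that this agrees with the presentation of [G] by identity components.

For $N\subseteq K$, let $R_N^K$ be $R_N$ with $e(\alpha)$ inverted for every character $\alpha$ of $G/N$ that is nontrivial on $K$. This ring is flat over $R_K$, and
$$R_N^K=R_N^L\otimes_{R_L}R_L^K\qquad(N\subseteq L\subseteq K).$$

Write $N\le K$ if $N\subseteq K$ and $K/N$ is connected. If $K/N$ is disconnected, then $R^K_N\otimes_{R_K}-$ kills torsion modules. Indeed, a nontrivial finite-order character of $K/N$ extends to $G/N$, and its Euler class is both inverted and in $\mathfrak m_K$.

An **object** $M$ of $\mathcal A$ consists of a torsion $R_K$-module $M_K$ for each subgroup $K$, together with $R_L$-linear maps
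$$h^K_L:R_L^K\otimes_{R_K}M_K\longrightarrow M_L\qquad\text{whenever $K/L$ is a circle}.$$
These satisfy two conditions.

* **(A1)** For each $m\in M_K$, we have $h^K_L(1\otimes m)=0$ for almost all $L$.
* **(A2)** For each $N$, the modules
$$C_N(M)_s=\bigoplus_{K\ge N,\ \dim K=s}R^K_N\otimes_{R_K}M_K$$
form a chain complex under the maps $\partial$ with components $R_N^L\otimes_{R_L}h^K_L$.

The maps $\partial$ land in the direct sum by (A1), since an element of $R_N^K$ lies in $R_N^L$ for almost all $L\geq N$ of codimension one in $K$. The complex $C_N(M)$ ends with $M_N$ in position $\dim N$. A **morphism** is a family of module maps commuting with the $h^K_L$.

By flatness, kernels and colimits are formed componentwise. So $\mathcal A$ is abelian with exact filtered colimits. There are countably many subgroups and all the rings are countable, so each element lies in a subobject of countable dimension. Such objects form a set up to isomorphism, and they generate. Thus $\mathcal A$ is a Grothendieck category, and **every object has an injective envelope**.

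### 2.3 The homology functor

Let $E_s$ be the universal space, with a disjoint basepoint, for the family of subgroups of dimension at most $s$. Thus $E_{-1}=*$ and $E_r\simeq S^0$. Put $\bar E_s=E_s/E_{s-1}$ and $E\langle K\rangle=\tilde E_K\wedge E(G/K)_+$. Define a homology theory with values in $R_N$-modules by
$$b_N(X)=\pi_*^{G/N}\big(DE(G/N)_+\wedge\Phi^NX\big).$$
It receives a unit map from $\pi_*^G(X)$.

The definition of $\Pi$ needs the well-known splitting and localization theorems. We include their proofs.

**Lemma 2.1.** $\bar E_s\simeq\bigvee_{\dim K=s}E\langle K\rangle$.

*Proof.* Let $\dim K=s$. Suppose that the geometric fixed points of $Y$ are nonequivariantly contractible at $K$ and at all subgroups of smaller dimension. Take the idempotent of the rational Burnside ring of $K/K^0$ supported at the whole group, and inflate it to $K$. It acts as $1$ on $\tilde E_K$ and as $0$ on $Y$, so $[\tilde E_K,Y]^K_*=0$. Since $E\langle K\rangle$ is built from $G/K_+\wedge\tilde E_K$, we get $[E\langle K\rangle,Y]^G_*=0$.

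Apply this to the fibre of $\bar E_s\to\tilde E_K\wedge\bar E_s$. The map $E\langle K\rangle\simeq E\langle K\rangle\wedge\bar E_s\to\tilde E_K\wedge\bar E_s$ then lifts uniquely to $\bar E_s$. The sum of these lifts is an equivalence on all geometric fixed points. ∎

**Lemma 2.2.** *Let $N\subseteq K$ and let $X$ lie over $K$. There is a natural isomorphism $R^K_N\otimes_{R_K}b_K(X)\cong b_N(X)$, compatible with the unit maps.*

*Proof.* Replacing $G$ by $G/N$, assume $N=1$. For a $G/K$-spectrum $Y$, the ring map $\inf DE(G/K)_+\to DEG_+$ gives
$$R_1\otimes_{R_K}\pi_*^{G/K}(DE(G/K)_+\wedge Y)\longrightarrow b_1(\inf Y).$$
Both sides are homology theories in $Y$. On a generator $Y=D(G/H_+)$ this is the map $R_1\otimes_{R_K}H^*(B(H/K))\to H^*(BH)$, which is the identity of $R_1\otimes_{R_H}\mathbb Q$. So the map is always an isomorphism.

Now take $Y=\Phi^KX$, so that $X\simeq\tilde E_K\wedge\inf Y$. By (F2), smashing with $\tilde E_K$ has the effect $R_1^K\otimes_{R_1}-$ on $b_1$. ∎

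Put $X_K=\Sigma^{r-\dim K}E\langle K\rangle\wedge X$ and define
$$(\Pi X)_K=\pi_*^G(X_K)=\Sigma^{2(r-\dim K)}H_*^{G/K}(\Phi^KX).$$
Since $\Phi^KX_K$ is $G/K$-free, the unit identifies this module with $b_K(X_K)$. Hence $b_N(X_K)=R_N^K\otimes_{R_K}(\Pi X)_K$ if $N\subseteq K$. Otherwise $b_N(X_K)=0$.

The connecting maps $\bar E_s\to\Sigma\bar E_{s-1}$ have components $X_K\to X_L$. These are null unless $L\subseteq K$, by (F1). Define $h^K_L$ by applying $b_L$ to this component. By naturality in Lemma 2.2, applying $b_N$ for $N\subseteq L$ gives $R_N^L\otimes_{R_L}h^K_L$. Therefore
$$C_N(\Pi X)_s=b_N(\Sigma^{r-s}\bar E_s\wedge X),\tag{1}$$
with $\partial$ induced by the connecting maps. This proves (A2). Condition (A1) holds because the elements $h^K_L(1\otimes m)$ are the components of one element of $\pi^G_*(\bigvee_LX_L)=\bigoplus_L(\Pi X)_L$.

The functor $\Pi$ preserves sums and suspensions, and takes cofibre sequences to exact sequences.

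It also **detects contractibility**. Suppose $H_*^Q(Z)=0$ for a torus $Q$. Then $H^Q_*(S^V\wedge Z)=0$ for all $V$. Since $Q_+$ is a smash product of fibres of maps $S^0\to S^\alpha$, we get $H_*(Z)=H^Q_*(Q_+\wedge Z)=0$. Now apply (F1).

## 3. Proof of Theorem A

A *cell* will mean a spectrum $G/K_+\wedge S^V$ with $V$ a virtual representation. By the Thom isomorphism,
$$\Pi(G/K_+\wedge S^V)_L=\begin{cases}\Sigma^{2(r-\dim L+\dim V^L)}H_*(B(K/L))&\text{if }L\subseteq K,\\0&\text{otherwise.}\end{cases}\tag{2}$$
If a character $\alpha$ is nontrivial on $K^0$, then $K'=K\cap\ker\alpha$ has dimension $\dim K-1$, and $G/K\times S(\alpha)=G/K'$. So there is a cofibre sequence of cells
$$G/K'_+\wedge S^V\longrightarrow G/K_+\wedge S^V\longrightarrow G/K_+\wedge S^{V+\alpha}.\tag{3}$$

### 3.1 Parity

Call a sum-preserving homology theory $F_*$ *even* if, for every cell, $F_*(G/K_+\wedge S^V)$ is concentrated in degrees congruent to $r-\dim K$ modulo $2$.

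Each $b_N$ is even. Indeed, by (F2) its value on such a cell is zero or an even suspension of $\Sigma^{r-\dim K}H^*(B(K/N))$.

**Lemma 3.1.** *Let $F_*$ be even and let $B=G/K_+\wedge S^V$. For $0\le s\le\dim K$ the sequence*
$$0\to F_*(E_s\wedge B)\to F_*(\bar E_s\wedge B)\to F_*(\Sigma E_{s-1}\wedge B)\to0$$
*is exact.*

*Proof.* It suffices to show that $F_n(E_s\wedge B)=0$ whenever $s\le \dim K$ and $n\not\equiv r-s \pmod 2$. For then $E_{s-1}\to E_s$ induces zero, by parity.

Fix $s$ and $n$, and induct on $\dim K$. If $\dim K=s$, then $E_s\wedge B\simeq B$, and the claim is the hypothesis.

If $\dim K>s$, then (3) and induction show that
$$F_n(E_s\wedge B)\longrightarrow F_n(E_s\wedge B\wedge S^\alpha)$$
is injective for every $\alpha$ nontrivial on $K^0$. Iterating, $F_n(E_s\wedge B)$ embeds in $F_n(E_s\wedge B\wedge\tilde E_{K^0})$. But $E_s\wedge\tilde E_{K^0}\simeq*$, since no subgroup of dimension at most $s$ contains $K^0$. ∎

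Splicing these sequences for $F_*=b_N$ and using (1), we find that
$$C_N\big(\Pi(G/K_+\wedge S^V)\big)\text{ is exact in all positions }s<\dim K.\tag{4}$$

### 3.2 Cells detect socles

Fix a subgroup $K$, of dimension $d$. For a representation $V$ with $V^K=0$, put
$$B_V=\Sigma^{-2(r-d)}G/K_+\wedge S^{-V}.$$
By (2), $(\Pi B_V)_K=\mathbb Q\iota$, with $\iota$ in degree $0$. The maps $B_W\to B_V$ for $V\subseteq W$ preserve $\iota$.

**Proposition 3.2.** *For every $M\in\mathcal A$, evaluation at $\iota$ is an isomorphism*
$$\operatorname*{colim}_{V^K=0}\operatorname{Hom}_*(\Pi B_V,M)\xrightarrow{\ \cong\ }\operatorname{soc}M_K.$$

*Proof.* By suspending $M$, it suffices to treat degree $0$. Write $P=\Pi B_V$. A morphism $\theta:P\to M$ is a family of maps $\theta_N$ such that, with $n=\dim N$, each square
$$\begin{array}{ccc}C_N(P)_{n+1}&\xrightarrow{\ \partial\ }&P_N\\ {\scriptstyle\theta}\big\downarrow&&\big\downarrow{\scriptstyle\theta_N}\\ C_N(M)_{n+1}&\xrightarrow{\ \partial\ }&M_N\end{array}\tag{5}$$
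commutes. The left-hand map involves only subgroups of dimension $n+1$. For $n<d$ the top map is onto, by (4). So $\theta$ is determined by its components in dimension $d$.

*Injectivity.* Suppose $\theta_K=0$. There are finitely many other subgroups $H\subset K$ of dimension $d$. Enlarge $V$ to $W$ so that $\dim W^H>\dim V^H$ for each of them. By (2), the map $(\Pi B_W)_H\to(\Pi B_V)_H$ is zero for degree reasons. Thus the composite $\Pi B_W\to M$ vanishes in dimension $d$, and hence vanishes.

*Surjectivity.* Let $m\in\operatorname{soc}M_K$. For each $L$ with $K/L$ a circle, let $c_L$ be the Euler class of a character of $G/L$ that is nontrivial on $K$. By (A1) and the torsion condition, we can choose $V$ so large that
$$c_L^{\dim V^L}\,h^K_L(1\otimes m)=0\quad\text{for all such }L.\tag{6}$$

Put $\theta_K(\iota)=m$, and let $\theta$ be zero at all other subgroups of dimension at least $d$. We construct the remaining $\theta_N$ by downward induction on $n=\dim N$. In (5), we must check that $\partial\theta$ kills the kernel of the top map.

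Suppose $n=d-1$. The left-hand map is zero unless $N\le K$. In that case put $v=\dim V^N$. By (2), the top map is a surjection
$$\mathbb Q[c_N^{\pm1}]\,\iota\longrightarrow\Sigma^{2-2v}H_*(BS^1).$$
Comparing degrees, its kernel is generated by $c_N^v\iota$. This element is killed by $\partial\theta$, by (6).

Suppose $n\le d-2$. By (4), the kernel is $\partial C_N(P)_{n+2}$. The components already constructed commute with the structure maps, so $\partial\theta\partial=\partial\partial\theta=0$ by (A2). ∎

### 3.3 Injectives

**Proposition 3.3.** *Let $I$ be injective in $\mathcal A$. Then every $I_K$ is an injective $R_K$-module. Moreover, there is a $G$-spectrum $A$ with $\Pi A\cong I$ such that*
$$\Pi:[X,A]^G_*\longrightarrow\operatorname{Hom}_*(\Pi X,I)$$
*is an isomorphism for all $X$.*

*Proof.* By (F3) there are a spectrum $A$ and a map $\varepsilon:\Pi A\to I$ such that $f\mapsto\varepsilon\circ\Pi f$ is an isomorphism $[X,A]^G_*\cong\operatorname{Hom}_*(\Pi X,I)$. We show that each $\varepsilon_K$ is an isomorphism between injective modules.

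Put $Q=G/K$, $Z=\Phi^KA$ and $W=H_*(Z)$. We suppress the common suspension by $2\dim Q$, so that $(\Pi A)_K=H^Q_*(Z)$ and
$$\operatorname*{colim}_V\,[B_V,A]^G_*=\pi^K_*(\tilde E_K\wedge A)=W.$$
Here $f$ corresponds to the class represented by the $Q$-map $\Phi^Kf:Q_+\to Z$. So $f\mapsto(\Pi f)_K(\iota)$ is the map $j:W\to H_*^Q(Z)$ induced by $Z\to Z_{hQ}$. By Proposition 3.2, the composite
$$W\xrightarrow{\ j\ }\operatorname{soc}H^Q_*(Z)\xrightarrow{\ \varepsilon_K\ }\operatorname{soc}I_K\tag{7}$$
is bijective. In particular $j$ is injective.

Now comes the Leray–Hirsch argument. A linear retraction of $j$ is represented by a map from $Z_{hQ}$ to the graded Eilenberg–Mac Lane spectrum $HW$. Its adjoint is a map $Z\to HW$ of spectra with $Q$-action, where $Q$ acts trivially on the target. This map induces the identity of $W$, so it is an underlying equivalence. Therefore
$$H^Q_*(Z)\cong H_*(BQ)\otimes W,$$
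and $j$ is the inclusion of the socle $H_0(BQ)\otimes W$. This module is injective, being a sum of suspensions of the graded dual of the Noetherian ring $R_K$.

By (7), $\varepsilon_K$ is bijective on socles. Its kernel has zero socle, so it is a monomorphism. Its source is injective, so it splits. A complement to its image has zero socle, so it is an isomorphism. ∎

### 3.4 Conclusion

Given $M\in\mathcal A$, form its minimal injective resolution. That is, put $M^0=M$, let $M^i\to I^i$ be an injective envelope, and put $M^{i+1}=I^i/M^i$.

**The resolution has length at most $2r$.** By Proposition 3.3, $I^\bullet_K$ is an injective resolution of $M_K$. By Hilbert's syzygy theorem, $M^i_K$ is injective for $i\ge r$.

Suppose that $i\geq r$ and that $M^i$ vanishes at subgroups of dimension less than $s$. For each $K$ of dimension $s$, choose a complement to $M_K^i$ in $I^i_K$. These complements, together with all the $I^i_L$ for $\dim L<s$, form a subobject of $I^i$ meeting $M^i$ trivially. This subobject is zero, since $I^i$ is an envelope. Hence $M^{i+1}$ vanishes in dimensions at most $s$. Starting from $i=r$ and $s=0$, we get $M^{2r+1}=0$.

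**The spectral sequence.** Take $M=\Pi Y$, and realize each $I^s$ by a spectrum $A^s$ as in Proposition 3.3. Put $Y^0=Y$. Given $Y^s$ with $\Pi Y^s=M^s$, realize $M^s\to I^s$ by a map $Y^s\to A^s$, and let $Y^{s+1}$ be its cofibre. Then $\Pi Y^{s+1}=M^{s+1}$. Since $\Pi$ detects contractibility, $Y^{2r+1}\simeq*$.

Applying $[X,-]^G_*$ to this finite tower gives a spectral sequence with
$$E_1^{s,t}=[X,A^s]^G_t=\operatorname{Hom}_t(\Pi X,I^s),$$
and $d_1$ is induced by the differential of $I^\bullet$. So $E_2$ is as stated. Since the tower is finite, the spectral sequence converges strongly to $[X,Y]^G_{t-s}$. This proves Theorem A. ∎

## 4. Proof of Theorem B

All our rings are concentrated in even degrees, so each object of $\mathcal A$ is the sum of its even and odd parts. It therefore suffices to consider an object $M$ concentrated in even degrees. Its minimal resolution $I^\bullet$ is then also concentrated in even degrees. By Proposition 3.3, $I^\bullet$ lifts to a cochain complex $A^\bullet$ in the homotopy category.

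**Step 1: $\operatorname{Ext}^{n,*}(\Pi S^V,M)=0$ for $n>r$ and every virtual representation $V$.**

Each theory $\pi^G_*(-\wedge A^n)$ is even. Indeed, by duality its value on $G/K_+\wedge S^V$ is
$$\Sigma^{r-\dim K}\operatorname{Hom}_*\big(\Pi(G/K_+\wedge S^{-V}),I^n\big),$$
and this Hom is concentrated in even degrees by (2).

Put $U_s^\bullet=\pi_*^G(\Sigma^{r-s}E_s\wedge S^{-V}\wedge A^\bullet)$. Thus $U_{-1}^\bullet=0$ and $U_r^\bullet=\operatorname{Hom}_*(\Pi S^V,I^\bullet)$. Lemma 3.1 and the Thom isomorphism give short exact sequences of complexes
$$0\to U^\bullet_s\to\bigoplus_{\dim L=s}\Sigma^{-2\dim V^L}I_L^\bullet\to U^\bullet_{s-1}\to0\qquad(0\le s\le r).\tag{8}$$
The middle complex has no cohomology in positive degrees. By induction on $s$, we get $H^n(U_s^\bullet)=0$ for $n>s$. Now take $s=r$.

**Step 2: $\operatorname{Ext}^{n,*}(\Pi B,M)=0$ for $n>r$ and every cell $B$.**

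By (2), $\Pi$ of a cell is concentrated in even degrees. So $\Pi$ turns (3) into a short exact sequence. The long exact Ext sequence shows that the claim for $K$, for all $V$, implies the claim for $K'$. Every subgroup $H$ is reached from $G$ by such steps, using a basis of the character group of $G/H$. So the claim follows from Step 1.

**Step 3: the upper bound.**

The object $S_K=\Pi(G/K_+\wedge\tilde E_K)$ is one-dimensional at $K$ and zero elsewhere, so it is simple. It is the colimit of a sequence of objects $P_i=\Pi(G/K_+\wedge S^{V_i})$. The telescope sequence $0\to\bigoplus P_i\to\bigoplus P_i\to S_K\to0$ gives, in each internal degree,
$$0\to{\lim}^1\operatorname{Ext}^{n-1}(P_i,M)\to\operatorname{Ext}^n(S_K,M)\to\lim\operatorname{Ext}^n(P_i,M)\to0.\tag{9}$$
By Step 2, $\operatorname{Ext}^{r+2,*}(S_K,M)=0$.

A simple subobject of $I^n$ lies in the essential subobject $M^n$. So the complex $\operatorname{Hom}_*(S_K,I^\bullet)$ has zero differential, and $\operatorname{Hom}_*(S_K,I^{r+2})=0$ for all $K$.

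But every nonzero object contains a suspension of some $S_K$: take a nonzero socle element at a subgroup of least dimension in its support. Hence $I^{r+2}=0$.

**Step 4: the bound is attained.**

Let $r\geq1$. Let $M$ be concentrated at the trivial subgroup, with value
$$T=\bigoplus_{n\ge0}\Sigma^{2n}R_1/\mathfrak m_1^{n+1}.$$
The middle complex of (8) is now acyclic for $s>0$. Therefore
$$\operatorname{Ext}^{r,*}(\Pi S^V,M)=H^r(U_r^\bullet)\cong H^0(U_0^\bullet)=\Sigma^{-2\dim V}T,$$
and $S^V\to S^{V+\alpha}$ induces multiplication by $e(\alpha)$.

Take $K=G$ in (9), with $V_i=\alpha_1\oplus\dots\oplus\alpha_i$ for a sequence in which each nontrivial character occurs infinitely often. Then $\operatorname{Ext}^{r+1,0}(S_G,M)$ contains $\lim^1$ of the tower
$$T_0\xleftarrow{e(\alpha_1)}T_2\xleftarrow{e(\alpha_2)}T_4\longleftarrow\cdots,\qquad T_{2i}=\bigoplus_{n\ge i}H^{2n-2i}(BG).$$
These maps are injective and not surjective. So the tower is a strictly decreasing chain of subgroups of the countable group $T_0$. Its $\lim^1$ is the cokernel of $T_0\to\lim_iT_0/T_{2i}$. This cokernel is nonzero, because the target is uncountable. (This is B. Gray's countability argument.) Thus $M$ has injective dimension $r+1$. ∎

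## Appendix. Comparison with the presentation in [G]

Here $K\supseteq L\supseteq N$ are connected, and $\tilde K$ denotes a subgroup with identity component $K$. Put $\mathcal O_K=\prod_{\tilde K}R_{\tilde K}$. Let $\mathcal E_{K/L}$ consist of the classes $e(V)=(e(V^{\tilde L}))_{\tilde L}$, for representations $V$ of $G/L$ with $V^K=0$.

An object of [G, Definition 3.3] consists of $\mathcal O_K$-modules $T_K$, with $\mathcal E_{H/K}^{-1}T_K=0$ for all connected $H\supsetneq K$, and maps
$$\mathcal E_{K/L}^{-1}\mathcal O_L\otimes_{\mathcal O_K}T_K\longrightarrow T_L\qquad(\dim K/L=1).$$
For each $N$, their base changes must make $\bigoplus_K\mathcal E_{K/N}^{-1}\mathcal O_N\otimes_{\mathcal O_K}T_K$ a complex. Taking idempotent pieces translates this into §2.2, as follows.

*Modules.* The condition on $T_K$ says that $T_K=\bigoplus_{\tilde K}M_{\tilde K}$ with each $M_{\tilde K}$ torsion. Such a sum clearly satisfies the condition. Conversely, take $K=1$ and $x\in T_1$. Finite unions of subgroups satisfy the descending chain condition. So $x$ is killed by finitely many classes $e(V_i)$ such that no circle $H$ has $V_i^H\neq0$ for all $i$. For almost all finite $F$, some $e(V_i^F)$ is then $1$. For the other $F$, the $e(V_i^F)$ generate an ideal containing a power of $\mathfrak m_F$.

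*Structure maps.* The $\tilde L$-piece of the displayed map is our $h^{\tilde K}_{\tilde L}$, where $\tilde K=\tilde LK$.

*Finiteness.* The differentials land in the direct sums exactly when (A1) holds. For necessity, evaluate on $1\otimes m$. Each $\tilde L$ has a finite subgroup $F\le\tilde L$, and $M_{\tilde L}\to R_F^{\tilde L}\otimes M_{\tilde L}$ is injective, by flatness and inspection of the socle.

For sufficiency, the $\tilde L$-component of the image of $f/e(V)\otimes m$ is a multiple of $1\otimes h^{\tilde K}_{\tilde L}(e(V^{\tilde L})^{-1}\otimes m)$. Moreover $V^{\tilde L}=0$ for almost all $\tilde L$ of codimension one in $\tilde K$.

*The complex condition.* In both presentations, each component of $\partial^2$ is a base change of a composite ending in a module $T_N$, respectively $M_{\tilde N}$. A map into $T_N$ vanishes exactly when its idempotent pieces do. So the condition is (A2).

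*The functor.* Greenlees applies $\pi_*^G(DE_0\wedge-)$, and its analogues for the groups $G/N$, to the connecting maps of §2.3. The piece of $DE_0$ at a finite subgroup $F$ is $DE\langle F\rangle$. By the first paragraph of the proof of Lemma 2.1, this is the function spectrum from $E\langle F\rangle$ to $\tilde E_F$. Under (F1) that spectrum corresponds to $DE(G/F)_+$. So the idempotent pieces of his theories are the $b_{\tilde N}$, and his functor is $\Pi$.
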